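\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\D}{\mathcal D}
\newcommand{\C}{\mathcal C}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathbf P}
\newcommand{\A}{\mathbf A}
\newcommand{\one}{\mathbf 1}
\newcommand{\tw}[1]{\langle #1\rangle}
\newcommand{\id}{\mathrm{id}}
\newcommand{\BC}{\mathrm{BC}}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RG}{\mathrm R\Gamma}
\newcommand{\xr}{\xrightarrow}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{setup}[thm]{Setup}

\begin{document}
\title{Poincar\'e Duality in $6$-functor formalisms via one blow-up}
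\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zavyalov's theorem that a $6$-functor formalism with excision and first Chern classes satisfies Poincar\'e Duality. We treat the projective line directly and then blow up the diagonal. The proof needs neither the $2$-category of cohomological correspondences nor deformation to the normal cone. The method also removes a hypothesis from the version of the theorem without excision.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{General overview}

Poincar\'e Duality for a smooth morphism $f$ says that $f^!$ is a Tate twist of $f^*$. In \cite{Zav}, B.\,Zavyalov showed that in a $6$-functor formalism with excision it follows from one computation, that of the cohomology of $\PP^1$. This covers \'etale sheaves on schemes and on adic spaces, as well as L.\,Mann's $\OO^+/p$-modules.

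His proof first shows that $f^!\simeq f^*\otimes\omega_f$ for some invertible object $\omega_f$. It then expresses $\omega_f$ through the tangent bundle, and finally trivializes that expression. In this paper we bypass $\omega_f$. Blowing up the diagonal turns it into a divisor, and divisors are controlled by $\PP^1$. Excision for the blow-up then gives an exact triangle from which the Tate twist can be read off globally.

\subsection{Our results}

We work over a base $S$ that is either a scheme or a locally noetherian analytic adic space. Accordingly, $\C$ consists of the $S$-schemes locally of finite presentation or of the adic $S$-spaces locally of finite type. The remaining definitions are those of \cite{Zav}, and we recall them in Section~\ref{sec:setup}. Our purpose is to reprove the main theorem of that paper.

\begin{thm}\label{thm:main}(\cite[Th.\,5.7.7]{Zav}; proved in Section~\ref{sec:diagonal})
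Assume that a $6$-functor formalism $\D$ on $\C$ satisfies excision and carries a theory of first Chern classes. Then every smooth morphism $f\colon X\to Y$ in $\C$ of pure relative dimension $d$ admits an equivalence
\[
f^!(-)\simeq f^*(-)\otimes\one_X\tw d
\]
of functors $\D(Y)\to\D(X)$.
\end{thm}

There is a companion result without excision, \cite[Th.\,5.7.6]{Zav}, which requires $\D$ to be weakly $\A^1$-invariant or pre-geometric. These conditions serve the deformation to the normal cone, and our method lets us drop them.

\begin{thm}\label{thm:no-excision}(Section~\ref{sec:no-excision})
The conclusion of Theorem~\ref{thm:main} holds in every $6$-functor formalism with a strong theory of first Chern classes underlying a theory of cycle maps.
\end{thm}

\subsection{Comparison with earlier proofs}

The proof of Theorem~\ref{thm:main} in \cite{Zav} has three main components:
\begin{enumerate}
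\item a criterion for cohomological smoothness in terms of trace-cycle theories, proved in the $2$-category of cohomological correspondences (see also \cite[Lecture V]{Sch} and \cite[\S4]{HM});
\item deformation to the normal cone, with a descent argument for invertible objects on $\A^1$;
\item cycle classes of points in $\PP^d$, traces for $\PP^d$, and the triviality of the braiding on $\one\tw1^{\otimes2}$.
\end{enumerate}
Our proof of Theorem~\ref{thm:main} uses none of them. We note that (1) and (2) also apply to formalisms without Chern classes, about which we say nothing. Deformation to the normal cone underlies the motivic proofs as well \cite{Ayo,CD,Deg}. Recently, N.\,Kipp \cite[Th.\,C]{Kip} proved a duality theorem assuming Nisnevich descent, the projective bundle formula and elementary blow-up excision. His argument takes (1) as an input and draws on non-$\A^1$-invariant motivic homotopy theory, in particular on \cite{Tan}.

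Several of our ideas are borrowed. The reduction to $\PP^1$, with the class of the diagonal as unit and the trace as counit, is from \cite{Zav} and \cite[Lecture V]{Sch}. It is a standard observation, also found in \cite[Lecture V]{Sch}, that the two triangle composites only need to be invertible. The diagonal trick is Verdier's \cite{Ver}. The closest precedent for Section~\ref{sec:blow-up} is O.\,Gabber's construction of \'etale cycle classes from the blow-up and the projective bundle formula; see \cite{Fuj}, \cite[\S2.2]{Rio} and, for adic spaces, \cite[\S3]{LRZ}. There the blow-up square produces a cohomology class. We use the same square with arbitrary coefficients, and observe that together with purity for divisors it already proves purity in every codimension.

\subsection{Strategy of the proof}

\begin{enumerate}\itemsep0.4em
\item (Section~\ref{sec:line}) We prove duality for $\PP^1$ by applying the assumed formula for the cohomology of $\PP^1$ to both projections of $\PP^1\times\PP^1$.
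\item (Section~\ref{sec:local}) In \'etale coordinates, this gives base change for $f^!$ and purity for divisors.
\item (Section~\ref{sec:pbf}) Purity for a hyperplane gives the projective bundle formula.
\item (Sections~\ref{sec:blow-up} and~\ref{sec:diagonal}) Let $s$ be a section of a smooth morphism $g$ of relative dimension $d$. Its blow-up gives an exact triangle
\[
s^!g^*F\to\bigoplus_{k=0}^{d}F\tw{-k}\to\bigoplus_{k=0}^{d-1}F\tw{-k}
\]
whose second map is the identity on the first $d$ summands. So $s^!g^*F\simeq F\tw{-d}$, and we apply this to the diagonal.
\end{enumerate}

\subsection{Terminology}\label{sec:terminology}

A \emph{space} is an object of $\C$. Closed immersions are Zariski-closed, and ``locally'' refers to the Zariski (resp.\ analytic) topology. We write $u_f\colon\id\to f_*f^*$ for the unit of adjunction. The groups $\Hom$ and equalities of morphisms are taken in homotopy categories, which is enough for testing whether a natural transformation is invertible.

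Apart from the definitions, we use two standard geometric facts. For adic spaces, see \cite[Cor.\,1.6.10]{Hub} and \cite[\S\S5--7]{Zav-adic}.
\begin{enumerate}
\item[(A)] A smooth morphism $X\to Y$ of pure relative dimension $d$ factors, locally on $X$, through an \'etale morphism to $\A^d_Y$. Near a point of a given closed section, and after shrinking $Y$, one can arrange that this section is the preimage of the zero section.
\item[(B)] Blow-ups commute with \'etale base change. The blow-up of $\A^d_Y$ along the zero section is the usual incidence subspace of $\A^d_Y\times_Y\PP^{d-1}_Y$.
\end{enumerate}

\section{Six functors and first Chern classes}\label{sec:setup}

This section recalls the hypotheses of Theorem~\ref{thm:main} and puts them in the form we need.

\subsection{$6$-functor formalisms}

Let $\D\colon\mathrm{Corr}(\C)\to\mathrm{Cat}_\infty$ be a lax symmetric monoidal functor such that every $\D(X)$ is stable, presentable and closed, and all $f^*$ and $f_!$ have right adjoints $f_*$ and $f^!$. A cartesian square
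\begin{equation}\label{eq:square}
\begin{tikzcd}
X'\arrow[r,"g'"]\arrow[d,"f'"']&X\arrow[d,"f"]\\
Y'\arrow[r,"g"]&Y
\end{tikzcd}
\end{equation}
comes with an isomorphism $\BC\colon g^*f_!\simeq f'_!g'^*$. By adjunction, we get an isomorphism $f^!g_*\simeq g'_*f'^!$ and a morphism
\[
\Ex(f,g)\colon g'^*f^!\to f'^!g^*.
\]
Both $\BC$ and $\Ex$ are compatible with pasting of squares. Given $f\colon X\to Y$, we write $\Delta$ for its diagonal and $p,q\colon X\times_YX\to X$ for the projections, so that $\Ex(f,f)\colon p^*f^!\to q^!f^*$.

\begin{defn}(\cite[\S2.3]{Zav})
We call $\D$ a \emph{$6$-functor formalism} if the following conditions hold.
\begin{enumerate}
\item With the functors $f^*$, it satisfies descent for open coverings.
\item For proper $f$, the composite
\[
\kappa_f\colon f^*f_!\simeq q_!p^*\to q_!\Delta_!\Delta^*p^*\simeq\id
\]
is the counit of an adjunction, so $f_!=f_*$. This is imposed first when $\Delta$ is an isomorphism. That case provides the middle arrow in general.
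\item For \'etale $f$, the morphism $\Delta^*\Ex(f,f)\colon f^!\to\Delta^*q^!f^*$ is invertible. This gives $f^!\simeq f^*$, first when $\Delta$ is an isomorphism and then in general.
\end{enumerate}
It satisfies \emph{excision} if $j_!j^*\to\id\to i_*i^*$ is an exact triangle for each closed immersion $i$ with open complement $j$.
\end{defn}

For a closed immersion $i$, the functor $i_*$ is fully faithful by (2), so $i^*i_*\simeq\id\simeq i^!i_*$. Under excision, $i^*$ and $j^*$ are jointly conservative, and $i_*i^!\to\id\to j_*j^*$ is an exact triangle by adjunction. If $g$ in \eqref{eq:square} is \'etale, then (3) gives
\begin{equation}\label{eq:etale}
f'^!g^*\simeq f'^!g^!\simeq g'^!f^!\simeq g'^*f^!.
\end{equation}

The next lemma is well known (see \cite[\S\S4.5--4.6]{HM} and \cite[\S2]{DK}). We prove it to keep the paper self-contained.

\begin{lemma}\label{lem:formal}
Consider the square \eqref{eq:square}.
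\begin{enumerate}
\item If $f$ is proper, then $\BC$ and the projection formula isomorphism for $f_!$ are the canonical maps $g^*f_*\to f'_*g'^*$ and $G\otimes f_*F\to f_*(f^*G\otimes F)$.
\item If $f$ is \'etale, then $\Ex(f,g)$ is invertible.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The claim about $\BC$ means that $\kappa$ commutes with base change, that is, $\kappa_{f'}g'^*\circ f'^*\BC=g'^*\kappa_f$. If $f$ is a monomorphism, both sides are the base change isomorphism for $f_!$ along $gf'=fg'$. For general $f$, this case applies to $\Delta$ and shows that the unit $\id\to\Delta_!\Delta^*$ commutes with base change. The other two arrows in $\kappa_f$ do so by pasting. The same argument with $G\otimes-$ in place of $g^*$ treats the projection formula.

(2) Let $\Delta',p',q'$ be the maps attached to $f'$, and put $g''=g'\times g'$. Pasting along $fg'=gf'$ gives
\[
\Ex(q,g')f^*\circ g''^*\Ex(f,f)=\Ex(f',f')g^*\circ p'^*\Ex(f,g).
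\]
We apply $\Delta'^*$ and use the axiom for $f$ and $f'$. It remains to see that $\Delta'^*\Ex(q,g')$ is invertible. If $f$ is a monomorphism, this holds because $q$ is an isomorphism. In general, we have $\Delta'^*\simeq\Delta'^!$ and $\Delta'^!\Ex(q,g')\circ\Ex(\Delta,g'')q^!=\Ex(\id,g')$, where $\Ex(\Delta,g'')$ is invertible by the case of monomorphisms.
\end{proof}

\subsection{First Chern classes and cycle maps}

We fix a $6$-functor formalism $\D$ and an invertible object $\one_S\tw1\in\D(S)$. We write $M\tw k$ for the tensor product of $M$ with the pullback of $\one_S\tw1^{\otimes k}$. Suppose we are given a morphism
\[
c_1\colon\RG(-,\OO^\times)[1]\to\RG(-,\one\tw1)
\]
of sheaves of spectra on $\C$ for the Zariski (resp.\ analytic) topology. Here $\RG(X,\one\tw1)$ is the spectrum of maps $\one_X\to\one_X\tw1$. A line bundle $\LL$ on $X$ then has a class $c_1(\LL)$, which is additive in $\LL$ and compatible with pullback. We view classes as morphisms $c\colon\one_X\tw{-1}\to\one_X$ and multiply them by the tensor product. We also write $c^k$ for $\id_M\otimes c^{\otimes k}\colon M\tw{-k}\to M$.

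A \emph{$\PP^n$-bundle} will be a morphism $\pi\colon P\to Y$ with a line bundle $\LL$ on $P$ such that $(P,\LL)\simeq(\PP^n_Y,\OO(1))$ locally on $Y$. For $F\in\D(Y)$, the powers of $h=c_1(\LL)$ define by adjunction a morphism
\[
\Phi_F=(1,h,\dots,h^n)\colon\bigoplus_{k=0}^nF\tw{-k}\to\pi_*\pi^*F.
\]

\begin{defn}(\cite[\S5.2]{Zav})
We call $c_1$ a \emph{theory of first Chern classes} if $\Phi_{\one}$ is invertible for $\PP^1_S\to S$. The theory is \emph{strong} if the same holds for all $\PP^n_S\to S$.
\end{defn}

By Lemma~\ref{lem:formal}(1), $\Phi$ commutes with base change and $\Phi_F=\id_F\otimes\Phi_\one$. So if $\Phi_\one$ is invertible for $\PP^n_S$, then $\Phi_F$ is invertible for every $\PP^n$-bundle and every $F$.

Until the end of Section~\ref{sec:duality}, we assume that $\D$ satisfies excision and that $c_1$ is a theory of first Chern classes.

\begin{construction}\label{con:gysin}(cf.\ \cite[\S5.3]{Zav})
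Let $i\colon E\to X$ be an effective Cartier divisor with complement $U$. The bundle $\OO(E)$ is canonically trivial on $U$. So $c_1$ assigns to it a class in the fiber of $\RG(X,\one\tw1)\to\RG(U,\one\tw1)$. By excision, this class is a morphism $\cl_E\colon i_*\one_E\tw{-1}\to\one_X$. For $M\in\D(X)$, we put
\[
\gamma_M=\id_M\otimes\cl_E\colon i_*i^*M\tw{-1}\to M.
\]
By construction:
\begin{enumerate}
\item[(G1)] the composite $\gamma_M\circ u_i\colon M\tw{-1}\to M$ is $c_1(\OO(E))$;
\item[(G2)] $\gamma$ commutes with pullback along \'etale morphisms to $X$.
\end{enumerate}
\end{construction}

\begin{construction}
For a $\PP^1$-bundle $(\pi,\LL)$, the \emph{trace} $\tr_F\colon\pi_*\pi^*F\to F\tw{-1}$ is the second component of $\Phi_F^{-1}$. It is a cokernel of the split monomorphism $u_\pi$, and it commutes with base change. If $\LL\simeq\OO(E)$ for a divisor $E$ that is a section of $\pi$, then (G1) gives
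\begin{equation}\label{eq:section}
(u_\pi,\ \pi_*\gamma_{\pi^*F})=\Phi_F,\qquad\text{and hence}\qquad\tr_F\circ\pi_*\gamma_{\pi^*F}=\id.
\end{equation}
\end{construction}

\section{The projective line}\label{sec:P1}

Here we prove duality for $\PP^1$ and draw two local consequences. Excision enters this section only through the existence of maps $\gamma$ satisfying (G1) and (G2).

\subsection{Duality for the projective line}\label{sec:line}

\begin{prop}\label{prop:line}
Let $f\colon\PP^1_Y\to Y$ be the projection. For every $G\in\D(Y)$, the morphism $f^*G\to f^!(G\tw{-1})$ adjoint to $\tr_G$ is invertible.
\end{prop}
\begin{proof}
The diagonal of $f$ is a divisor with $\OO(\Delta)\simeq\OO(1)\boxtimes\OO(1)$. Thus $(p,\OO(\Delta))$ and $(q,\OO(\Delta))$ are $\PP^1$-bundles to which \eqref{eq:section} applies. For $F\in\D(\PP^1_Y)$, we define
\[
\eta_F\colon F\tw{-1}\simeq q_*\Delta_*F\tw{-1}\xr{q_*\gamma_{p^*F}}q_*p^*F\xr{\BC^{-1}}f^*f_*F.
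\]

\emph{Step 1. The morphisms $\alpha_G=f^*\tr_G\circ\eta_{f^*G}$ and $\beta_F=\tr_{f_*F}\circ f_*\eta_F$ are invertible.}
Since $\tr$ is a cokernel of the split monomorphism $u_f$, it suffices to show that
\begin{align*}
(f^*u_f,\ \eta_{f^*G})&\colon f^*G\oplus f^*G\tw{-1}\to f^*f_*f^*G,\\
(u_f,\ f_*\eta_F)&\colon f_*F\oplus f_*F\tw{-1}\to f_*f^*f_*F
\end{align*}
are invertible. Using $\BC$ and $fp=fq$, we identify the targets with $q_*q^*f^*G$ and $f_*p_*p^*F$. As $\BC$ is the canonical map, the triangle identities for $(f^*,f_*)$ show that the first components become $u_q$ and $f_*u_p$. So the two morphisms become
\[
(u_q,\ q_*\gamma_{q^*f^*G})\qquad\text{and}\qquad f_*(u_p,\ p_*\gamma_{p^*F}).
\]
Both are invertible by \eqref{eq:section}.

\smallskip
\emph{Step 2. The adjunction.}
Consider the maps
\begin{multline*}
\Hom(F,f^*G)\xr{\ \varphi\ }\Hom(f_*F,G\tw{-1})\xr{\ \psi\ }\Hom(F\tw{-1},f^*G\tw{-1})\\
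\xr{\ \varphi'\ }\Hom(f_*F\tw{-1},G\tw{-2}),
\end{multline*}
where $\varphi$ and $\varphi'$ send $v$ to $\tr\circ f_*v$, and $\psi(w)=f^*w\circ\eta_F$. Naturality of $\eta$ and $\tr$ gives
\[
\psi\varphi(v)=\alpha_G\circ v\tw{-1},\qquad\varphi'\psi(w)=w\tw{-1}\circ\beta_F.
\]
Both composites are bijective by Step 1. Hence $\psi$ is bijective, and so is $\varphi$. The claim follows by the Yoneda lemma.
\end{proof}

\subsection{Base change and purity for divisors}\label{sec:local}

\begin{cor}\label{cor:exchange}
If $f$ in \eqref{eq:square} is smooth, then $\Ex(f,g)$ is invertible.
\end{cor}
\begin{proof}
Consider the class of morphisms $f$ such that $\Ex(f,g)$ is invertible for all $g$. It contains the \'etale morphisms by Lemma~\ref{lem:formal}(2). By pasting, it is closed under composition, and membership can be checked locally on the source. By (A), it remains to treat $\PP^1_Y\to Y$. Since the trace commutes with base change, Proposition~\ref{prop:line} identifies $\Ex(f,g)$, evaluated at $G\tw{-1}$, with the isomorphism $g'^*f^*G\simeq f'^*g^*G$.
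\end{proof}

\begin{defn}
An effective Cartier divisor $E$ on a $Y$-space $X$ is a \emph{coordinate divisor} if, near each of its points, it is the preimage of the zero section under an \'etale $Y$-morphism to $\PP^1_T$ for some $Y$-space $T$.
\end{defn}

For example, coordinate hyperplanes in $\A^n_Y$ and $\PP^n_Y$ are coordinate divisors.

\begin{cor}\label{cor:divisor}
Let $g\colon X\to Y$ be a morphism, $i\colon E\to X$ a coordinate divisor, and $F\in\D(Y)$. Then $i^!\gamma_{g^*F}$ is invertible.
\end{cor}
\begin{proof}
By (G2) and \eqref{eq:etale}, the claim is local near $E$ and is preserved by \'etale pullback. After replacing $Y$ by $T$, we may therefore assume that $i$ is the zero section of $g\colon\PP^1_Y\to Y$. For $A\in\D(Y)$, consider
\[
\Hom(A,F\tw{-1})\simeq\Hom(i_*A,i_*F\tw{-1})\xr{\gamma\circ-}\Hom(i_*A,g^*F)\simeq\Hom(A,F\tw{-1}),
\]
where the last bijection comes from Proposition~\ref{prop:line}. The composite is the identity by \eqref{eq:section}. So the middle map is bijective for all $A$, which is the claim.
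\end{proof}

\section{Poincar\'e Duality}\label{sec:duality}

We now pass from divisors to sections of any codimension, and deduce Theorem~\ref{thm:main}.

\subsection{Projective bundle formula}\label{sec:pbf}

\begin{prop}\label{prop:pbf}
The morphism $\Phi_F$ is invertible for every $\PP^n$-bundle.
\end{prop}
\begin{proof}
It suffices to treat $\pi_n\colon\PP^n_Y\to Y$. We write $\Phi^n$ for the morphism in question; it is invertible for $n\le1$. For $n\ge1$, let $i\colon\PP^{n-1}_Y\to\PP^n_Y$ be the hyperplane at infinity, $j$ its complement, and $a_n\colon\A^n_Y\to Y$ the projection. The cone $K$ of $\gamma_{\pi_n^*F}$ satisfies $i^!K=0$ by Corollary~\ref{cor:divisor}. So excision gives $K\simeq j_*j^*K\simeq j_*a_n^*F$. Applying $\pi_{n*}$, we obtain the lower row of a morphism of exact triangles
\[
\begin{tikzcd}
\bigoplus_{k=1}^nF\tw{-k}\arrow[r]\arrow[d,"\Phi^{n-1}\tw{-1}"']&\bigoplus_{k=0}^nF\tw{-k}\arrow[r]\arrow[d,"\Phi^n"]&F\arrow[d,"u_{a_n}"]\\
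(\pi_{n-1})_*\pi_{n-1}^*F\tw{-1}\arrow[r,"\pi_{n*}\gamma"]&\pi_{n*}\pi_n^*F\arrow[r]&a_{n*}a_n^*F.
\end{tikzcd}
\]
Indeed, the left square commutes by (G1), and restricting to the summand $F$ shows that the induced map on cones is $u_{a_n}$.

For $n=1$, the diagram shows that $u_{a_1}$ is invertible for all $Y$ and $F$. Hence so is $u_{a_n}$, because $a_n$ is a composite of affine lines. The diagram now gives the result by induction on $n$.
\end{proof}

\subsection{Purity for sections}\label{sec:blow-up}

\begin{setup}\label{setup}
Let $g\colon W\to Z$ be smooth of pure relative dimension $d\ge1$, and let $s$ be a section of $g$ that is a closed immersion. Blowing up $s$ gives a cartesian square
\[
\begin{tikzcd}
E\arrow[r,"i"]\arrow[d,"\pi"']&B\arrow[d,"b"]\\
Z\arrow[r,"s"]&W.
\end{tikzcd}
\]
The morphism $b$ is proper and is an isomorphism over $W\smallsetminus Z$. Moreover, $E$ is a coordinate divisor on the $Z$-space $B$, and $(\pi,\OO(-E)|_E)$ is a $\PP^{d-1}$-bundle. Indeed, (A) and (B) reduce these assertions to the zero section of $\A^d_Z$, where they can be seen in the standard charts. We put $h=c_1(\OO(-E)|_E)$.

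For $F\in\D(Z)$, we put $M=g^*F$ and $N=b^*M$, so that $s^*M=F$ and $i^*N=\pi^*F$. Since $s^!b_*\simeq\pi_*i^!$, Corollary~\ref{cor:divisor} gives an isomorphism
\begin{equation}\label{eq:exceptional}
s^!b_*\gamma_N\colon\pi_*\pi^*F\tw{-1}\xr{\ \sim\ }s^!b_*N.
\end{equation}
\end{setup}

\begin{thm}\label{thm:purity}
In Setup~\ref{setup}, there is an equivalence $s^!g^*F\simeq F\tw{-d}$, natural in $F\in\D(Z)$.
\end{thm}
\begin{proof}
\emph{Step 1. The blow-up triangle.}
The units of adjunction form a commutative square, natural in $F$:
\[
\begin{tikzcd}
M\arrow[r,"u_b"]\arrow[d,"u_s"']&b_*N\arrow[d,"b_*u_i"]\\
s_*F\arrow[r,"s_*u_\pi"]&s_*\pi_*\pi^*F.
\end{tikzcd}
\]
By proper base change, both horizontal arrows are invertible over $W\smallsetminus Z$, and both vertical arrows are invertible after applying $s^*$. So the square is cartesian by excision. Applying $s^!$ and using \eqref{eq:exceptional}, we get an exact triangle
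\[
s^!M\to F\oplus\pi_*\pi^*F\tw{-1}\xr{(u_\pi,\ -s^!b_*(u_i\circ\gamma_N))}\pi_*\pi^*F.
\]

\emph{Step 2. Cancellation.}
Both $i^*u_i$ and $i^*u_i\tw{-1}$ are identities, so (G1) gives $i^*(u_i\circ\gamma_N)=c_1(\OO(E)|_E)=-h$. As $i_*$ is fully faithful, $u_i\circ\gamma_N=i_*(-h)$. Thus the second map of the triangle is $(u_\pi,\pi_*h)$. We decompose its source by Proposition~\ref{prop:pbf}, and the triangle becomes
\[
s^!M\to\bigoplus_{k=0}^{d}F\tw{-k}\xr{(1,h,\dots,h^d)}\pi_*\pi^*F.
\]
On the summands with $k<d$, the second map is the isomorphism $\Phi_F$. Therefore the last component $s^!M\to F\tw{-d}$ of the first map is invertible. It is a composite of natural transformations and inverses of natural equivalences, so it is natural in $F$.
\end{proof}

\subsection{The diagonal trick}\label{sec:diagonal}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $d=0$, then $f$ is \'etale and the claim is an axiom. Let $d\ge1$. The diagonal factors as a closed immersion $s\colon X\to W$ followed by an open immersion $j\colon W\to X\times_YX$. For instance, take for $W$ the union of all $U\times_VU$, where $U\subset X$ and $V\subset Y$ are affine (resp.\ affinoid) opens with $f(U)\subset V$. Then $s$ is a section of the smooth morphism $pj$, and Theorem~\ref{thm:purity} gives
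\[
\Delta^!p^*\simeq s^!(pj)^*\simeq(-)\tw{-d}.
\]
Corollary~\ref{cor:exchange} gives $p^*f^!\simeq q^!f^*$. Since $q\Delta=\id$, we conclude that
\[
f^!(-)\tw{-d}\simeq\Delta^!p^*f^!\simeq\Delta^!q^!f^*\simeq f^*.\qedhere
\]
\end{proof}

\section{Poincar\'e Duality without excision}\label{sec:no-excision}

This section is not needed for Theorem~\ref{thm:main}. We no longer assume excision. Instead, we assume that $c_1$ is strong and \emph{underlies a theory of cycle maps} \cite[\S5.3]{Zav}. The latter means that we are given morphisms $\cl_E$ as in Construction~\ref{con:gysin} that satisfy (G1) and commute with every pullback under which $E$ remains an effective Cartier divisor. In particular, (G2) holds.

\begin{proof}[Proof of Theorem~\ref{thm:no-excision}]
Sections~\ref{sec:P1} and~\ref{sec:diagonal} and Setup~\ref{setup} apply unchanged, and Proposition~\ref{prop:pbf} now holds by assumption. So we only need to reprove Theorem~\ref{thm:purity}. Let $\lambda\colon\pi_*\pi^*F\tw{-1}\to F\tw{-d}$ be the last component of $\Phi_F^{-1}\tw{-1}$, and consider
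\begin{equation}\label{eq:zigzag}
M\xr{u_b}b_*N\xleftarrow{b_*\gamma_N}s_*\pi_*\pi^*F\tw{-1}\xr{s_*\lambda}s_*F\tw{-d}.
\end{equation}
By \eqref{eq:exceptional}, applying $s^!$ gives a natural morphism $\theta\colon s^!M\to F\tw{-d}$. We show that it is invertible.

\smallskip
\emph{Step 1. Reduction to $\PP^d$.}
The diagram \eqref{eq:zigzag} commutes with shrinking $Z$. It also commutes with pullback along \'etale morphisms $W'\to W$ that are isomorphisms over $s(Z)$. By \eqref{eq:etale} and (A), we may assume that $W=\PP^d_Z$ and $s=[1:0:\dots:0]$.

Projection from $s$ defines a retraction $\rho\colon B\to E=\PP^{d-1}_Z$, and $(\rho,\OO(E))$ is a $\PP^1$-bundle. Let $\tr$ be its trace. By \eqref{eq:section}, $\pi_*\tr$ is a left inverse of $g_*b_*\gamma_N=\pi_*\rho_*\gamma_N$. Applying the transformation $s^!=g_*s_*s^!\to g_*$ to \eqref{eq:zigzag}, we see that $\theta$ is the composite
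\[
s^!M\to g_*M\xr{g_*u_b}\pi_*\rho_*N\xr{\pi_*\tr}\pi_*\pi^*F\tw{-1}\xr{\lambda}F\tw{-d}.
\]

\emph{Step 2. The computation on $\PP^d$.}
Compose the pushforwards of the maps $\gamma$ along the coordinate flag $s(Z)=\PP^0_Z\subset\dots\subset\PP^d_Z$. This gives $\sigma\colon s_*F\tw{-d}\to M$. Since $s$ factors through each member of the flag, $s^!\sigma$ is invertible by Corollary~\ref{cor:divisor}. By (G1), we have $g_*\sigma=c_1(\OO(1))^d$.

On $B$, put $x=c_1(b^*\OO(1))$ and $e=c_1(\OO(E))$, and write $h$ for $\rho^*h$. The isomorphism $b^*\OO(1)\simeq\rho^*\OO(1)\otimes\OO(E)$ gives $x=h+e$. Moreover $ex=0$ by the projection formula, because $e$ factors through $i_*\one_E\tw{-1}$ and $x|_E=0$. Hence $x^2=hx$, and
\[
x^d=h^{d-1}x=h^d+h^{d-1}e.
\]
The trace kills the first term and sends the second to $h^{d-1}$. So $\theta\circ s^!\sigma=\lambda\circ h^{d-1}\tw{-1}=\id$, and $\theta$ is invertible.
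\end{proof}

\end{document}
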